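\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}

\title[Landau constants for algebroid multifunctions]{The exact order of the Landau constants for algebroid multifunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_n$ denote the Landau constant for algebroid multifunctions of degree
$n$. We prove
\[
  L_n\ge \tfrac1{24}\,n^{-3/2}\qquad(n\ge1),
\]
which settles a conjecture of Ransford and replaces his lower bound
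$2^{-15n}n^{-6n}$ by one of the correct order. We also improve the constant in
his upper bound, and find the sharp order of the distance through which the
roots can move. The proof shares with Wikstr\"om's certificate method for Bloch's
constant the use of multipliers, here placed on the omitted values.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{algebroid multifunction} of degree $n$ on the unit disc $\D$ is a map
\begin{equation}\label{eq:F}
  F(z)=\bigl\{w\in\C: w^n+a_1(z)w^{n-1}+\dots+a_n(z)=0\bigr\},
\end{equation}
where $a_1,\dots,a_n$ are holomorphic on $\D$. The roots
$w_1(z),\dots,w_n(z)$ are always counted with multiplicity. Let $\rho(F)$ be
the supremum of the radii of discs contained in
$F(\D)=\bigcup_{z\in\D}F(z)$. The Landau constant of degree $n$ is
\[
  L_n=\inf\bigl\{\rho(F): F\text{ has degree }n,\ a_1'(0)=1\bigr\}.
\]
Thus $L_1$ is the classical constant of Landau~\cite{Landau}, for which
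Rademacher~\cite{Rademacher} proved $L_1<0.5433$ and
Wikstr\"om~\cite{WikLandau} recently proved $L_1>0.51$.

Covering theorems for \eqref{eq:F} were studied by Lacasse and
Ransford~\cite{LR}. Guillot and Ransford~\cite{GR} then showed that $L_n>0$, by
an argument that gives no explicit bound. They also showed that $L_n\le L_1/n$
and asked whether $nL_n$ is bounded away from zero; the question reappears
in~\cite[Problem~H]{BR}.\footnote{Our description of \cite{GR} and \cite{BR}
follows the account in~\cite{Ransford}. None of our proofs relies on them.}
Ransford~\cite{Ransford} recently answered it in the negative, and gave the
first effective lower bound:
\begin{equation}\label{eq:old}
  \frac1{2^{15n}n^{6n}}<L_n\le
  \sqrt{\frac{3\pi\sqrt3}{2}}\;n^{-3/2}+O(n^{-2}),
  \qquad \sqrt{\frac{3\pi\sqrt3}{2}}=2.8569\ldots.
\end{equation}
In the last section of that paper he conjectured that
$\liminf n^{3/2}L_n>0$.

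A neighbouring theory concerns holomorphic curves in projective space, since
every value omitted by $F$ gives a hyperplane omitted by the curve
$(1:a_1:\dots:a_n)$. Eremenko and Sodin~\cite{ES} studied such curves by
potential theory, exploiting the fact that a point can be close to at most $n$
hyperplanes of a family in general position. Cherry and Eremenko~\cite{CE} used
this approach to prove an effective Landau theorem for curves omitting $2n+1$
hyperplanes. We borrow the same counting principle. The difficulty here is to
use it without losing any power of $n$.

For this we use non-negative multipliers, an idea that Wikstr\"om~\cite{WikBloch} applied to
Bloch's constant. He starts from a family of elementary inequalities, the
\emph{rows}, and forms a non-negative combination of them, a
\emph{certificate}, whose residual is paid for by a priori bounds. His rows are
indexed by points of the source disc, and his multipliers are found by computer.
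Our rows are indexed by omitted values $\lambda$, and each is a Harnack
inequality for a function measuring how close the roots are to $\lambda$. The
multipliers are areas of cells. They are spread so evenly that the certificate
survives the deletion of all rows whose index is near a root. The residual is
then a small multiple of the quantity being estimated, and can be absorbed.

The main theorem confirms the conjecture and improves both sides of
\eqref{eq:old}.

\begin{theorem}\label{thm:main}
$L_n\ge\frac1{24}\,n^{-3/2}$ for every $n\ge1$. Moreover,
\[
  \frac1{10}<\liminf_{n\to\infty}n^{3/2}L_n
  \le\limsup_{n\to\infty}n^{3/2}L_n<2.45 .
\]
\end{theorem}

The coefficient $-a_1$ is the sum of the roots, so Theorem~\ref{thm:main}
controls their average displacement. The same method controls every root. Write
\[
  d\bigl(F(z),F(z')\bigr)=\min_\sigma\max_j\,\abs{w_j(z)-w_{\sigma(j)}(z')}
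\]
for the matching distance, where $\sigma$ runs over all permutations.

\begin{theorem}\label{thm:match}
There is an absolute constant $C$ such that every algebroid multifunction of
degree $n$ on $\D$ satisfies
\[
  d\bigl(F(z),F(0)\bigr)\le C\sqrt n\,\rho(F)\,\log\frac{e}{1-\abs z}
  \qquad(z\in\D).
\]
The factor $\sqrt n$ cannot be replaced by $o(\sqrt n)$, even for
$\abs z\le1/2$.
\end{theorem}

The previous bound was $2^{15n-3}n^{6n-1}\rho(F)$ for $\abs z\le1/7$; see
\cite[Lemma~2.4]{Ransford}. The proofs of the two theorems differ in the radius
of the rows. One radius, $16\sqrt n$, is enough for Theorem~\ref{thm:main}. For
Theorem~\ref{thm:match} we use the radius $16\sqrt k$ in regions that contain at
most $k$ roots. Both arguments rest on the following area estimate.

\begin{proposition}\label{prop:area}
Every algebroid multifunction of degree $n$ on $\D$ satisfies
\[
  \frac2\pi\int_{\abs z<2/3}\log\frac{2}{3\abs z}\,
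  \sum_{j=1}^n\abs{w_j'(z)}^2\,dx\,dy\le256\,n^2\rho(F)^2 .
\]
For all sufficiently large $n$, the constant $256$ may be replaced by $43$.
\end{proposition}

Section~\ref{sec:norm} contains the normalisation and a growth lemma.
The rows, the multipliers and the certificate inequality are in
Section~\ref{sec:cert}. Proposition~\ref{prop:area} and the lower bounds of
Theorem~\ref{thm:main} are proved in Section~\ref{sec:pooled}, and
Theorem~\ref{thm:match} in Section~\ref{sec:variable}.
Section~\ref{sec:upper} gives the construction behind the upper bound, and
Section~\ref{sec:open} lists what we leave open.

\subsection*{Numerics}
No step needs a computer. Apart from arithmetic and the values of $\pi$ and
$\sqrt3$, we use only
\begin{gather*}
 \log1.8>0.587,\qquad \log(17689/265)<4.21,\qquad \log16<2.773,\\
 \log160<5.08,\qquad \log1.9>0.641,\qquad \log4.5>1.504 .
\end{gather*}

\subsection*{Tool disclosure}
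This paper, including its proofs, was produced by the AI model Claude
(Anthropic). No program was run.

\section{Normalisation, and sums over the roots}\label{sec:norm}

Call $F$ \emph{normalised} if its coefficients are holomorphic on a
neighbourhood of $\overline\D$ and $\rho(F)<1$. If $F$ is arbitrary with
$\rho(F)<\rho'<\infty$, and $0<t<1$, then $F(tz)/\rho'$ is normalised. Letting
$t\to1$ and $\rho'\to\rho(F)$, we see that it is enough to prove
Proposition~\ref{prop:area} and the inequality in Theorem~\ref{thm:match} for
normalised $F$, with $1$ in place of $\rho(F)$. Until Section~\ref{sec:upper},
$F$ is normalised and has degree $n$. In particular $F(\D)$ is bounded. The
normalised class is preserved by precomposition with automorphisms of $\D$ and
with the maps $z\mapsto tz$, $0<t\le1$.

The roots depend continuously on $z$, as an unordered tuple. Outside a discrete
set $\Sigma\subset\D$ they can be labelled locally as holomorphic functions. For
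a real function $\phi$ put
\[
  \phi_F(z)=\sum_{j=1}^n\phi(w_j(z)),
  \qquad\text{and let}\qquad \Psi(z)=\sum_{j=1}^n\abs{w_j(z)}^2 .
\]

\begin{lemma}\label{lem:lap}
Suppose that $\phi$ has a locally Lipschitz gradient on an open set containing
$F(\D)$. Then $\phi_F$ is continuous and, in the sense of distributions on $\D$,
\[
  \Delta\phi_F=\sum_j(\Delta\phi)(w_j)\,\abs{w_j'}^2 .
\]
The right side is locally integrable; terms with constant $w_j$ are read as zero.
\end{lemma}

\begin{proof}
Off $\Sigma$ this is the chain rule. The function $\Psi$ is continuous on $\D$
and subharmonic off $\Sigma$, hence subharmonic on $\D$. Being finite, it has a
Riesz measure without atoms, so this measure does not charge $\Sigma$. This
proves the lemma for $\phi=\abs w^2$. In general, over a relatively compact
subdisc the roots stay in a compact subset of the domain of $\phi$. The same
reasoning then applies there to $\phi_F+C\Psi$ for a large constant $C$.
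\end{proof}

For $a\in\D$ let $\sigma_a(z)=(z+a)/(1+\bar az)$ and
$p(z,a)=\abs{z-a}/\abs{1-\bar az}$. Denote by $M_tu(a)$ the mean of
$u\circ\sigma_a$ over the circle $\abs z=t$. If $u$ is continuous and
subharmonic, Jensen's formula reads
\begin{equation}\label{eq:jensen}
  M_tu(a)-u(a)=\frac1{2\pi}\int_\D\log^+\frac{t}{p(z,a)}\,\Delta u(z).
\end{equation}
For an open set $U\subset\C$ define
\[
  d\nu_U=\frac2\pi\sum_j\one_U(w_j)\abs{w_j'}^2\,dx\,dy,
  \qquad
  T_U(a,t)=\int_\D\log^+\frac{t}{p(z,a)}\,d\nu_U(z).
\]
This is a characteristic function of Ahlfors--Shimizu type for the part of $F$
that lies over $U$. It increases with $U$ and with $t$. Replacing $F$ by
$F\circ\sigma_a$ turns $T_U(a,t)$ into $T_U(0,t)$. We fix
\[
  r_0=\frac23,\qquad r_1=\frac{26}{27},\qquad
  \tau_U=\sup_{a\in\D}T_U(a,r_0),\qquad \tau=\tau_\C .
\]
Taking a supremum over all base points, which makes $\tau_U$ invariant under
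automorphisms, is our form of Landau's reduction~\cite{Landau}. By
Lemma~\ref{lem:lap} and \eqref{eq:jensen}, $T_\C(a,t)=M_t\Psi(a)-\Psi(a)$. Hence
\begin{equation}\label{eq:finite}
  \tau_U\le\tau\le\sup_\D\Psi<\infty .
\end{equation}

\begin{lemma}\label{lem:trace}
$\abs{a_1'(0)}^2\le\frac94\,n\,T_\C(0,r_0)$.
\end{lemma}

\begin{proof}
The function $\abs{a_1'}^2$ is subharmonic, and
$\abs{a_1'}^2\le n\sum_j\abs{w_j'}^2$ off $\Sigma$. Therefore
\[
  n\,T_\C(0,r_0)\ge\frac2\pi\int_{\abs z<r_0}\log\frac{r_0}{\abs z}\,
  \abs{a_1'(z)}^2\,dx\,dy\ge r_0^2\,\abs{a_1'(0)}^2 .\qedhere
\]
\end{proof}

The next lemma is the a priori bound that will pay for the residual.

\begin{lemma}\label{lem:growth}
$T_U(a,r_1)\le7.2\,\tau_U$ for every open set $U$ and every $a\in\D$.
\end{lemma}

\begin{proof}
We may take $a=0$. Put
$u(z)=T_U(0,\abs z)=\int\log^+(\abs z/\abs\zeta)\,d\nu_U(\zeta)$. This function
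is continuous, and $u(0)=0$. The Riesz measure of
$z\mapsto\log^+(\abs z/\abs\zeta)$ is normalised arc length on the circle of
radius $\abs\zeta$. So \eqref{eq:jensen} and Fubini's theorem give
\[
  M_{r_0}u(z)-u(z)=\frac1{2\pi}\int_0^{2\pi}T_U(e^{i\theta}z,r_0)\,d\theta
  \le\tau_U .
\]
Let $b(z)=-\log(1-\abs z^2)$. The identity
$1-\abs{\sigma_z(\zeta)}^2=(1-\abs z^2)(1-\abs\zeta^2)/\abs{1+\bar z\zeta}^2$
shows that $M_{r_0}b-b=b(r_0)$. Thus, if $\kappa>\tau_U/b(r_0)$, the function
$f=u-\kappa b$ satisfies $M_{r_0}f<f$ on $\D$.

Put $r_2=(r_0+r_1)/(1+r_0r_1)=132/133$, and let $z_0$ minimise $f$ on the disc
$\abs z\le r_2$. If $\abs{z_0}\le r_1$, the circle $p(\cdot,z_0)=r_0$ lies in
that disc, and then $M_{r_0}f(z_0)\ge f(z_0)$, which is impossible. So
$r_1<\abs{z_0}\le r_2$. Since $f(z_0)\le f(0)=0$,
\[
  T_U(0,r_1)\le u(z_0)\le\kappa\,b(r_2).
\]
Finally, $b(r_2)/b(r_0)=\log(17689/265)/\log1.8<7.2$.
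\end{proof}

\section{The omitted values and their certificates}\label{sec:cert}

Fix a radius $s>1$ and put
\[
  \omega(t)=\frac{2(s^2-t^2)}{t}\quad(0<t\le s),\qquad
  \gamma(x)=\int_{\min(x,s)}^s\omega(t)\,dt\quad(x>0).
\]
Thus $\gamma(x)=2s^2\log(s/x)-s^2+x^2$ for $x\le s$, and $\gamma(x)=0$ for
$x\ge s$. To an omitted value $\lambda\notin F(\D)$ we attach the function
\[
  V_\lambda(z)=\sum_{j=1}^n\gamma\bigl(\abs{w_j(z)-\lambda}\bigr).
\]
We write $D(\lambda,s)$ for the open disc with centre $\lambda$ and radius $s$.
The \emph{row} of $\lambda$ is inequality \eqref{eq:row} below.

\begin{lemma}\label{lem:row}
If $\lambda\notin F(\D)$, then $V_\lambda$ is non-negative, continuous and
subharmonic, and
\begin{align}
  M_tV_\lambda(0)-V_\lambda(0)&=T_{D(\lambda,s)}(0,t)
  &&(0<t<1),\label{eq:fmt}\\
  V_\lambda(z)&\le\tfrac{11}2\bigl(V_\lambda(0)+T_{D(\lambda,s)}(0,r_1)\bigr)
  &&(\abs z=r_0).\label{eq:row}
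\end{align}
\end{lemma}

\begin{proof}
On $\C\setminus\{\lambda\}$ the function $\gamma(\abs{w-\lambda})$ is
non-negative, has a locally Lipschitz gradient, and has Laplacian
$4\cdot\one_{D(\lambda,s)}$. Lemma~\ref{lem:lap} and \eqref{eq:jensen} give
everything except \eqref{eq:row}. For that, majorise $V_\lambda$ by its Poisson
integral over the circle of radius $r_1$. At $\abs z=r_0$ the Poisson kernel is
at most $(r_1+r_0)/(r_1-r_0)=11/2$. As $V_\lambda\ge0$, we get
$V_\lambda(z)\le\frac{11}2M_{r_1}V_\lambda(0)$, and \eqref{eq:fmt} completes the
proof.
\end{proof}

The hypothesis $\rho(F)<1$ enters only through the choice of multipliers. For
$Y\subset\C$ we shall write $c(Y)$ for the sum of the multipliers $c_\lambda$
with $\lambda\in Y$.

\begin{lemma}\label{lem:mult}
There are a locally finite set $\Lambda\subset\C\setminus F(\D)$ and numbers
$c_\lambda\ge0$, $\lambda\in\Lambda$, such that
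\begin{equation}\label{eq:mult}
  (t-1)_+^2\le c\bigl(D(w,t)\bigr)\le(t+1)^2\qquad(w\in\C,\ t>0).
\end{equation}
\end{lemma}

\begin{proof}
Every open disc of radius $1$ contains an omitted value, so the discs
$D(\lambda,1)$, $\lambda\notin F(\D)$, cover $\C$. For each closed square of the
unit grid, select finitely many of them that meet the square and cover it. Let
$\Lambda$ be the set of selected centres. Partition $\C$ into Borel cells
$\Omega_\lambda\subset D(\lambda,1)$, $\lambda\in\Lambda$, and let $\pi c_\lambda$
be the area of $\Omega_\lambda$. The union of the cells with
$\lambda\in D(w,t)$ lies in $D(w,t+1)$ and, if $t>1$, contains $D(w,t-1)$.
\end{proof}

By the definition of $\gamma$, every $Y\subset\Lambda$ satisfies
\begin{equation}\label{eq:cake}
  \sum_{\lambda\in Y}c_\lambda V_\lambda(z)
  =\sum_{j=1}^n\int_0^s c\bigl(Y\cap D(w_j(z),t)\bigr)\,\omega(t)\,dt .
\end{equation}
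Only finitely many $V_\lambda$, $\lambda\in\Lambda$, are not identically zero,
because $F(\D)$ is bounded. For a set $U\subset\C$ and $t>0$ let
$U^t=\{w:\dist(w,U)<t\}$.

\begin{theorem}[Certificate inequality]\label{thm:cert}
Let $U\subset\C$ be open, and let $k\ge1$ and $0<\delta\le1<s$ be real numbers.
Suppose that, for every $z\in\D$, at most $k$ of the roots $w_j(z)$ lie in
$U^{2s}$. Put $\mu=k(1+\delta)^2$ and
\[
  I=\int_\delta^s(t+1)^2\,\omega(t)\,dt,\qquad
  J=\int_\delta^s\min\bigl((t+1)^2,\mu\bigr)\,\omega(t)\,dt .
\]
Then
\begin{equation}\label{eq:local}
  \bigl((s-1)^2-\mu\bigr)\,\tau_U
  \le39.6\,\mu\,\tau_{U^{2s}}+k\bigl(I+\tfrac{11}2J\bigr).
\end{equation}
If $U=\C$ and $k=n$, then also
\begin{equation}\label{eq:global}
  \bigl((s-1)^2-40.6\,\mu\bigr)\,\tau
  \le n\bigl(\tfrac{13}2J+\tfrac{16}3s^3\bigr).
\end{equation}
\end{theorem}

\begin{proof}
We may assume $(s-1)^2>\mu$, since otherwise the left sides are not positive. We
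consider only values $\lambda\in\Lambda\cap U^s$. For these
$D(\lambda,s)\subset U^{2s}$, so at any point $z$ at most $k$ roots contribute to
the functions $V_\lambda$. Let
\[
  N(z)=\bigl\{\lambda\in\Lambda\cap U^s:\dist(\lambda,F(z))<\delta\bigr\}
\]
be the set of values that are \emph{near} at $z$. It is covered by at most $k$
discs of radius $\delta$, so \eqref{eq:mult} gives
\begin{equation}\label{eq:near}
  c\bigl(N(z)\bigr)\le\mu\qquad(z\in\D).
\end{equation}
We delete the values that are near at the origin and pool the others. That is,
we put
\[
  G=(\Lambda\cap U^s)\setminus N(0),\qquad
  V=\sum_{\lambda\in G}c_\lambda V_\lambda .
\]

\emph{Step 1: the minorant.} If $w\in U$, then $D(w,s)\subset U^s$. By
\eqref{eq:mult} and \eqref{eq:near},
\[
  \sum_{\lambda\in G}c_\lambda\one_{D(\lambda,s)}(w)
  =c\bigl(G\cap D(w,s)\bigr)\ge(s-1)^2-\mu .
\]
Summing \eqref{eq:fmt} over $G$, we obtain
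\begin{equation}\label{eq:step1}
  \bigl((s-1)^2-\mu\bigr)\,T_U(0,r_0)\le M_{r_0}V(0)-V(0).
\end{equation}

\emph{Step 2: values away from the roots.} Fix $z$ with $\abs z=r_0$. No point of
$G\setminus N(z)$ lies in a disc $D(w_j(z),\delta)$. Hence \eqref{eq:cake} and
\eqref{eq:mult} give
\[
  \sum_{\lambda\in G\setminus N(z)}c_\lambda V_\lambda(z)\le kI .
\]

\emph{Step 3: values near the roots.} For the same $z$, let $Y=G\cap N(z)$. Then
$c(Y)\le\mu$, and no point of $Y$ lies in a disc $D(w_j(0),\delta)$. So
\eqref{eq:cake} at the origin gives
$\sum_{\lambda\in Y}c_\lambda V_\lambda(0)\le kJ$. Also
$T_{D(\lambda,s)}(0,r_1)\le7.2\,\tau_{U^{2s}}$ for $\lambda\in Y$, by
Lemma~\ref{lem:growth}. Multiplying the rows \eqref{eq:row} by $c_\lambda$ and
adding,
\[
  \sum_{\lambda\in Y}c_\lambda V_\lambda(z)
  \le\tfrac{11}2\,kJ+39.6\,\mu\,\tau_{U^{2s}} .
\]

\emph{Step 4: conclusion.} Steps 2 and 3 bound $V$ on the whole circle
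$\abs z=r_0$. Inserting this in \eqref{eq:step1},
\begin{equation}\label{eq:step4}
  \bigl((s-1)^2-\mu\bigr)\,T_U(0,r_0)
  \le39.6\,\mu\,\tau_{U^{2s}}+k\bigl(I+\tfrac{11}2J\bigr)-V(0).
\end{equation}
Drop the term $-V(0)\le0$. The hypothesis and $\tau_{U^{2s}}$ are unchanged when
$F$ is replaced by $F\circ\sigma_a$, so the resulting bound holds with
$T_U(a,r_0)$ on the left for every $a$. This is \eqref{eq:local}.

If $U=\C$ and $k=n$, we keep the term $V(0)$. By \eqref{eq:cake},
\eqref{eq:mult} and \eqref{eq:near},
\[
  V(0)\ge n\int_\delta^s\bigl((t-1)_+^2-\mu\bigr)_+\,\omega(t)\,dt .
\]
Since $\mu\ge1$, we have for all $t>0$
\[
  (t+1)^2-\bigl((t-1)_+^2-\mu\bigr)_+=4t+\min\bigl((t-1)^2,\mu\bigr).
\]
As $\int_0^s4t\,\omega(t)\,dt=\frac{16}3s^3$, it follows that
$nI-V(0)\le n(J+\frac{16}3s^3)$. Insert this in \eqref{eq:step4} and take the
supremum over base points as before. By \eqref{eq:finite} the term
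$39.6\,\mu\tau$ may be moved to the left, which gives \eqref{eq:global}.
\end{proof}

\section{The pooled bound}\label{sec:pooled}

\begin{proof}[Proof of Proposition~\ref{prop:area}]
The integral in the proposition is $T_\C(0,r_0)$, so it suffices to bound
$\tau$. We use \eqref{eq:global} with $s=16\sqrt n$.

\emph{Step 1: all degrees.} Take $\delta=1/10$, so that $\mu=1.21n$. We have
$\omega(t)\le2s^2/t$, and $(t+1)^2\le121t^2$ for $t\ge\delta$. Splitting the
integral at $\sqrt n/10$,
\[
  J\le2s^2\Bigl(\int_0^{\sqrt n/10}121\,t\,dt+\mu\log160\Bigr)
  =512\,n\mu\,\bigl(\tfrac12+\log160\bigr)\le3457\,n^2 .
\]
Further, $\frac{16}3s^3\le21846\,n^2$ and
$(s-1)^2-40.6\mu\ge225n-49.2n=175.8\,n$. Therefore
\begin{equation}\label{eq:tau}
  \tau\le\frac{22471+21846}{175.8}\,n^2\le256\,n^2 .
\end{equation}

\emph{Step 2: large degrees.} Take $\delta=1/n$, so that $\mu/n\to1$. The range
$\delta\le t\le1$ contributes $O(n\log n)$ to $J$. In the rest substitute
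$t=x\sqrt n$. By dominated convergence,
\[
  \lim_{n\to\infty}\frac J{n^2}
  =\int_0^{16}\min(x^2,1)\,\frac{2(256-x^2)}{x}\,dx
  =512\log16+\frac12<1421 .
\]
Also $s^3=o(n^2)$ and $((s-1)^2-40.6\mu)/n\to215.4$. None of these quantities
depends on $F$, and $\frac{13}2\cdot1421<43\cdot215.4$. So $\tau\le43n^2$ once
$n$ exceeds an absolute constant.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
For normalised $F$, Lemma~\ref{lem:trace} and \eqref{eq:tau} give
$\abs{a_1'(0)}\le24\,n^{3/2}$. By the scaling at the start of
Section~\ref{sec:norm}, every $F$ of degree $n$ satisfies
\[
  \abs{a_1'(0)}\le24\,n^{3/2}\rho(F).
\]
Thus $L_n\ge\frac1{24}n^{-3/2}$. For large $n$ the constant $24$ becomes
$(\frac94\cdot43)^{1/2}=\sqrt{96.75}<10$.
\end{proof}

\section{The root-dependent radius and the matching distance}\label{sec:variable}

In a region that contains few roots, the certificate works with a smaller
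radius and gives a better bound. We first show this for the area, then deduce
that few roots can cross such a region, and finally iterate. In this section $C$
denotes an absolute constant that may change from line to line. For real $k$
with $1\le k\le n$, put
\[
  \ell(k)=\sqrt k\,\bigl(1+\log_2(n/k)\bigr).
\]

\begin{lemma}\label{lem:localarea}
Let $U$ be open and $1\le k\le n$. If, for every $z\in\D$, at most $k$ roots lie
in $U^{32\ell(k)}$, then $\tau_U\le Ck^2$.
\end{lemma}

\begin{proof}
Take $s=16\sqrt k$ and $\delta=1/10$. Then $(s-1)^2-\mu\ge223k$,
$39.6\mu\le48k$ and $J\le I\le121s^4$. Let $q=\lceil\log_2(n/k)\rceil$, and put
$U_0=U$ and $U_i=U^{2si}$ for $i\ge1$. Since $2sq\le32\ell(k)$, inequality
\eqref{eq:local} applies to $U_0,\dots,U_{q-1}$, and it gives
\[
  \tau_{U_i}\le\tfrac14\tau_{U_{i+1}}+Ck^2\qquad(0\le i<q).
\]
Hence $\tau_U\le4^{-q}\tau+Ck^2$. By \eqref{eq:tau}, $4^{-q}\tau\le256k^2$.
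\end{proof}

\begin{lemma}\label{lem:flux}
Let $\phi:\C\to\R$ be $1$-Lipschitz, and locally constant outside a closed set
$Z$. Let $1\le k\le n$, and suppose that, for every $z\in\D$, at most $k$ roots
lie in $Z^{33\ell(k)}$. Then
\[
  \abs{\phi_F(z)-\phi_F(0)}\le Ck^{3/2}\log\frac e{1-\abs z}\qquad(z\in\D).
\]
\end{lemma}

\begin{proof}
The segment $[0,z]$ can be divided into at most $C\log(e/(1-\abs z))$ pieces whose
endpoints are at $p$-distance at most $1/4$. The hypothesis is invariant under
automorphisms. So it suffices to prove
$\abs{\phi_F(a)-\phi_F(0)}\le Ck^{3/2}$ for $\abs a\le1/4$.

Put $U=Z^{\sqrt k}$. Lemma~\ref{lem:localarea} gives $\tau_U\le Ck^2$. Let $\psi$
be the convolution of $\phi$ with a standard mollifier supported in
$\abs w\le\sqrt k/2$. Near any point outside $U$, the functions $\psi$ and $\phi$
are equal and constant. Therefore
\[
  \abs{\psi-\phi}\le\sqrt k\,\one_U,\qquad
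  \abs{\nabla\psi}\le\one_U,\qquad
  \abs{\Delta\psi}\le Ck^{-1/2}\one_U .
\]
Let $f=\psi_F$. At most $k$ roots lie in $U$, so $\abs{f-\phi_F}\le k^{3/2}$. By
the Cauchy--Schwarz inequality and Lemma~\ref{lem:lap},
\begin{equation}\label{eq:fbounds}
  \abs{\nabla f}^2\,dx\,dy\le Ck\,d\nu_U,\qquad
  \abs{\Delta f}\,dx\,dy\le Ck^{-1/2}\,d\nu_U .
\end{equation}
In particular $f\in W^{1,2}_{\mathrm{loc}}(\D)$, as $f$ is continuous and is
smooth off $\Sigma$.

For $\abs a\le1/4$ let $\tilde f(a)$ be the mean of $f$ over $D(a,1/4)$. On that
disc $p(z,a)\le\frac87\abs{z-a}$, and so $1/(4\abs{z-a})\le r_0/p(z,a)$. Jensen's
formula for Euclidean circles and \eqref{eq:fbounds} give
\[
  \abs{\tilde f(a)-f(a)}
  \le\frac1{2\pi}\int_\D\log^+\frac1{4\abs{z-a}}\,\abs{\Delta f}\,dx\,dy
  \le Ck^{-1/2}\,T_U(a,r_0)\le Ck^{3/2}.
\]
Moreover $\nu_U(D(0,1/2))\log(4/3)\le T_U(0,r_0)\le Ck^2$, whence
\[
  \abs{\nabla\tilde f(a)}
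  \le C\Bigl(\int_{D(0,1/2)}\abs{\nabla f}^2\,dx\,dy\Bigr)^{1/2}\le Ck^{3/2}.
\]
These estimates together give $\abs{\phi_F(a)-\phi_F(0)}\le Ck^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:match}]
Let $F$ be normalised, and let $H=C_*\sqrt n$, where the absolute constant $C_*$
is chosen in Step~2. We show that $d(F(z),F(0))\le H$ for $\abs z\le1/2$. The
inequality for all $z$ then follows from invariance under automorphisms and the
triangle inequality for $d$.

\emph{Step 1: an obstruction to matching.} Suppose that $\abs{z_1}\le1/2$ and
$d(F(z_1),F(0))>H$. By Hall's marriage theorem~\cite{Hall}, some collection of
roots of $F(z_1)$ is larger than the collection of roots of $F(0)$ within
distance $H$ of it. Let $X\subset\C$ be the set of points in the first
collection, and put
\[
  \chi(w)=\dist(w,X),\qquad n_z(y)=\#\{j:\chi(w_j(z))\le y\}.
\]
Then
\begin{equation}\label{eq:hall}
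  n_{z_1}(y)\ge n_0(H)+1\qquad(y\ge0).
\end{equation}

\emph{Step 2: the scales.} For $i\ge0$ put
\[
  k_i=100^{-i}n,\qquad h_i=6^{-i-1}H,\qquad R_i=\tfrac12(1+2^{-i}).
\]
If $\abs z<R_{i+1}$, then $1-\abs z/R_i\ge2^{-i-2}$. At such points, the bound in
Lemma~\ref{lem:flux} for the multifunction $\zeta\mapsto F(R_i\zeta)$, with
$k=k_i$ and $\zeta=z/R_i$, is at most
\[
  E_i=C_1(i+1)k_i^{3/2}
\]
for an absolute constant $C_1$. The sequence $(i+1)(6/10)^i$ is bounded, so we
can choose $C_*$ such that for all $i\ge0$
\begin{equation}\label{eq:scales}
  33\sqrt{k_i}\,(1+i\log_2100)\le h_i,\qquad 2E_i\le k_{i+1}h_i .
\end{equation}
When $k_i\ge1$, the first condition says that $33\ell(k_i)\le h_i$.

\emph{Step 3: the induction.} We claim the following for every $i\ge0$. We have
$k_i\ge1$, and there is an interval $(t,t+6h_i)\subset(0,H)$ such that, whenever
$\abs z<R_i$, at most $k_i$ of the numbers $\chi(w_j(z))$ lie in it. For $i=0$
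the interval $(0,H)$ will do.

Assume the claim for $i$, and write $h=h_i$. Let
$Z=\{w:t+h\le\chi(w)\le t+5h\}$. Since $\chi$ is $1$-Lipschitz,
\eqref{eq:scales} shows that $t<\chi<t+6h$ on $Z^{33\ell(k_i)}$. So
Lemma~\ref{lem:flux} gives
\begin{equation}\label{eq:g}
  \abs{(g\circ\chi)_F(z)-(g\circ\chi)_F(0)}\le E_i\qquad(\abs z<R_{i+1})
\end{equation}
for every $1$-Lipschitz function $g$ on $\R$ that is constant on each side of
$[t+h,t+5h]$.

First take $g(x)=\int_{t+h}^{t+2h}\one_{\{x\le y\}}\,dy$, so that
$(g\circ\chi)_F(z)=\int_{t+h}^{t+2h}n_z(y)\,dy$. Let $q=n_0(H)-n_0(t+2h)\ge0$. By
\eqref{eq:hall}, and \eqref{eq:g} at $z=z_1$,
\begin{equation}\label{eq:q}
  h(q+1)\le E_i .
\end{equation}
With \eqref{eq:scales}, this shows that $k_{i+1}\ge2$.

Next take the trapezoidal function $g$ that vanishes outside $(t+2h,t+5h)$ and
equals $h$ on $[t+3h,t+4h]$. Then $(g\circ\chi)_F(0)\le hq$. By \eqref{eq:g},
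\eqref{eq:q} and \eqref{eq:scales}, for $\abs z<R_{i+1}$,
\[
  h\cdot\#\bigl\{j:t+3h<\chi(w_j(z))<t+4h\bigr\}
  \le hq+E_i\le2E_i\le k_{i+1}h .
\]
The interval $(t+3h,t+4h)$ has length $6h_{i+1}$, so the claim holds for $i+1$.

\emph{Step 4: conclusion.} The claim says that $100^{-i}n\ge1$ for every $i$,
which is absurd. This proves the inequality in the theorem.

For sharpness, suppose that $d(F(z),F(0))\le K_n\rho(F)$ for $\abs z\le1/2$ and
all $F$ of degree $n$. Then $\abs{a_1(z)-a_1(0)}\le nK_n\rho(F)$ there, and
Cauchy's estimate gives $\abs{a_1'(0)}\le2nK_n\rho(F)$. Hence
$K_n\ge1/(2nL_n)$. By the upper bound in Theorem~\ref{thm:main}, proved below,
this exceeds $\sqrt n/5$ for large $n$.
\end{proof}

\section{The improved upper bound}\label{sec:upper}

Ransford's examples~\cite[Section~3]{Ransford} have the form
$Q(w)(w+tz)^m+\varepsilon$, where $Q$ vanishes at the points of a triangular
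lattice in a disc. Each lattice point costs one root, and the other $m$ roots move
together inside the disc. We keep this device but replace the moving factor by a
polynomial whose roots have their centre of mass outside the disc. It avoids the
lattice points in a surrounding annulus by interpolation, at no cost in degree.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\Lambda_n$ be a triangular lattice whose hexagonal Voronoi cells have area
$\pi/n$. Its covering radius is
\[
  \rho_n=\Bigl(\frac{2\pi}{3\sqrt3\,n}\Bigr)^{1/2}<\frac{1.1}{\sqrt n}.
\]
Put $R=0.95$ and
\[
  Q_1(w)=\prod_{\lambda\in\Lambda_n,\ \abs\lambda\le1/2}(w-\lambda),\qquad
  Q_2(w)=\prod_{\lambda\in\Lambda_n,\ 1/2<\abs\lambda\le R}(w-\lambda),\qquad
  m=n-\deg Q_1 .
\]
Then $m/n\to3/4$ and $(\deg Q_2)/n\to R^2-1/4<3/4$. We take $n$ so large that
$\deg Q_2\le m-1$. Fix $t$ and $\beta$ with $0<t<2\beta<1$. All asymptotics below
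are for $n\to\infty$ with $t$ and $\beta$ fixed.

\emph{Step 1: the moving factor.} For $\abs z<2\beta$ define
\[
  E(z,w)=\Bigl(w-\frac z2\Bigr)^m\exp\Bigl(-\frac{mz}{10\,(w-z/2)}\Bigr).
\]
Let $S(z,\cdot)$ be the principal part of $E(z,\cdot)/Q_2$ at the point $z/2$. It
is holomorphic on $\C\setminus\{z/2\}$, and for $\abs w>\beta$
\begin{equation}\label{eq:S}
  S(z,w)=\frac1{2\pi i}\int_{\abs\zeta=\beta}
  \frac{E(z,\zeta)}{Q_2(\zeta)}\,\frac{d\zeta}{w-\zeta}.
\end{equation}
The function $W=E-Q_2S$ is entire in $w$. As $w\to\infty$ we have
$Q_2S=O(\abs w^{m-2})$, and so
\[
  W(z,w)=w^m-\tfrac35mz\,w^{m-1}+O(\abs w^{m-2}).
\]
Thus $W$ is a monic polynomial of degree $m$ in $w$. By \eqref{eq:S} its
coefficients are holomorphic for $\abs z<2\beta$. At a zero $\lambda$ of $Q_2$ we
have $W(z,\lambda)=E(z,\lambda)\ne0$.

\emph{Step 2: no roots outside the annulus.} Let $\abs z\le t$ and $\abs w=R$.
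Move the contour in \eqref{eq:S} to the boundary $\Gamma$ of the convex set
$D(z/2,1/10)\cap D(0,\beta)$, which has length at most $\pi/5$. We claim that
$\abs{E(z,\zeta)}\le(e/10)^m$ on $\Gamma$. This is clear where
$\abs{\zeta-z/2}=1/10$. Where $\abs\zeta=\beta$, the number $x=z/(2\zeta)$ lies in
$\D$, so that
\[
  \Real\frac z{\zeta-z/2}=2\Real\frac x{1-x}\ge-1,
\]
and $\abs{E(z,\zeta)}\le(e^{1/10}/10)^m$. Both $\abs{w-\zeta}$ and $\abs{w-z/2}$ are at
least $0.45$. Hence $\abs{E(z,w)}\ge(0.45\,e^{-2/9})^m$, and
\begin{equation}\label{eq:ratio}
  \abs[\Big]{\frac{Q_2(w)S(z,w)}{E(z,w)}}
  \le\Bigl(\frac{e^{11/9}}{4.5}\Bigr)^m\,
  \frac{\max_{\abs\zeta=R}\abs{Q_2(\zeta)}}{\min_{\abs\zeta\le\beta}\abs{Q_2(\zeta)}}.
\end{equation}

The function $n^{-1}\log\abs{Q_2(\zeta)}$ is a Riemann sum. Locally uniformly
outside the annulus $1/2\le\abs\zeta\le R$, it converges to the logarithmic
potential $\int_{1/2}^R2y\log\max(y,\abs\zeta)\,dy$. We use this on
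$\abs\zeta\le\beta$, and also, together with the maximum principle, on circles of
radius slightly larger than $R$. It follows that the last fraction in
\eqref{eq:ratio} is at most $e^{\kappa n+o(n)}$, where
\[
  \kappa=\int_{1/2}^R2y\log\frac Ry\,dy=\frac{R^2-1/4}2-\frac{\log1.9}4<0.17 .
\]
On the other hand, $\frac34(\log4.5-\frac{11}9)>0.21$. So the right side of
\eqref{eq:ratio} is less than $1$ for large $n$. The function $Q_2S/E$ is
holomorphic in $\abs w>1/2$ and vanishes at infinity. By the maximum principle,
$W(z,w)\ne0$ whenever $\abs z\le t$ and $\abs w\ge R$.

\emph{Step 3: the example.} By Steps 1 and 2, $Q_1(\lambda)W(z,\lambda)\ne0$ for
$\abs z\le t$ and all $\lambda\in\Lambda_n$ with $\abs\lambda>1/2$. This product
tends to infinity with $\lambda$, uniformly in $z$. Its modulus therefore has a
positive lower bound $2\varepsilon$ for these $z$ and $\lambda$. Let $F(z)$,
$z\in\D$, be the set of roots of
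\[
  Q_1(w)\,W(tz,w)+\varepsilon .
\]
This monic polynomial of degree $n$ equals $\varepsilon$ at the zeros of $Q_1$,
and it does not vanish at the other points of $\Lambda_n$. Hence
$\rho(F)\le\rho_n$, while $a_1'(0)=-\frac35mt$. Dividing $F$ by $a_1'(0)$ gives
$L_n\le\rho_n/(\frac35mt)$. Let $n\to\infty$ and then $t\to1$. We obtain
\[
  \limsup_{n\to\infty}n^{3/2}L_n\le\frac{1.1}{0.45}<2.45 .\qedhere
\]
\end{proof}

\section{What is left open}\label{sec:open}

Theorem~\ref{thm:main} determines the order of $L_n$. We do not know whether
$n^{3/2}L_n$ converges, and our two asymptotic constants differ by a factor of
about $25$. Section~\ref{sec:upper} shows that the constant in \eqref{eq:old} is
not the limit, but we make no claim that our own construction is extremal.

\emph{Small degrees.} The certificate is designed for uniformity in $n$. For
$n=1$ it gives only $1/24$, far below the known bounds for the classical Landau
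constant. It improves the lower bound in \eqref{eq:old} for every $n$.

\emph{The matching distance.} The constant in Theorem~\ref{thm:match} is
effective, but we have not computed it. We have shown that the order $\sqrt n$ is
sharp on the disc $\abs z\le1/2$. We have not shown that the product
$\sqrt n\,\log(e/(1-\abs z))$ is sharp when $n\to\infty$ and $\abs z\to1$
together.

\begin{thebibliography}{99}

\bibitem{BR} L.~Baribeau and T.~Ransford, \emph{Some open problems in the theory
of analytic multifunctions}, Dolomites Res. Notes Approx. \textbf{11} (2018),
no.~4, 116--121.

\bibitem{CE} W.~Cherry and A.~Eremenko, \emph{Landau's theorem for holomorphic
curves in projective space and the Kobayashi metric on hyperplane complements},
Pure Appl. Math. Q. \textbf{7} (2011); arXiv:math/0607743.

\bibitem{ES} A.~Eremenko and M.~Sodin, \emph{The value distribution of
meromorphic functions and meromorphic curves from the point of view of potential
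theory}, St. Petersburg Math. J. \textbf{3} (1992), 109--136.

\bibitem{GR} D.~Guillot and T.~Ransford, \emph{Bloch's theorem for algebroid
multifunctions II}, Math. Proc. R. Ir. Acad. \textbf{105A} (2005).

\bibitem{Hall} P.~Hall, \emph{On representatives of subsets}, J. London Math.
Soc. \textbf{10} (1935), 26--30.

\bibitem{LR} P.~Lacasse and T.~Ransford, \emph{A Bloch theorem for algebroid
multifunctions}, Math. Proc. R. Ir. Acad. \textbf{100A} (2000), 219--225.

\bibitem{Landau} E.~Landau, \emph{\"Uber die Blochsche Konstante und zwei
verwandte Weltkonstanten}, Math. Z. \textbf{30} (1929), 608--634.

\bibitem{Rademacher} H.~Rademacher, \emph{On the Bloch--Landau constant}, Amer.
J. Math. \textbf{65} (1943), 387--390.

\bibitem{Ransford} T.~Ransford, \emph{Landau constants for algebroid
multifunctions}, preprint (2026), arXiv:2611.35192.

\bibitem{WikBloch} F.~Wikstr\"om, \emph{An improved lower bound for Bloch's
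constant}, preprint (2026), arXiv:2608.17660.

\bibitem{WikLandau} F.~Wikstr\"om, \emph{A computer-assisted lower bound for
Landau's constant}, preprint (2026), arXiv:2609.23236.

\end{thebibliography}

\end{document}
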